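\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{KdV is ill-posed below $H^{-1}$\\ because it does not preserve positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a half-page proof of Molinet's theorem that the KdV solution map is discontinuous from $H^s(\R)$, $s<-1$, into space-time distributions. The two Miura transforms $u^2\pm u_x$ of an mKdV solution have a nonnegative sum. Continuity at a datum $a^2$ would therefore force the KdV solution with that datum to stay nonnegative, and one time derivative shows that it need not. No smoothing estimate or compactness argument is used.
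\end{abstract}

\section{The theorem and its history}

Consider real-valued solutions of the KdV and defocusing mKdV equations on the line,
\begin{align}
v_t+v_{xxx}-6vv_x&=0, \label{kdv}\\
u_t+u_{xxx}-6u^2u_x&=0. \label{mkdv}
\end{align}
For $h\in H^\infty=\bigcap_k H^k(\R)$, let $S(h)$ be the solution of \eqref{kdv} with initial datum $h$.

\begin{theorem}[Molinet {\cite[Theorem 1.1]{Mol11}}]\label{main}
Let $s<-1$. For every $\eps>0$ there is $h\in H^\infty$ with $\|h\|_{L^2}=\eps$ such that, for every $T>0$, the map $S$ is discontinuous at $h$ from $H^\infty$, equipped with the $H^s(\R)$ topology, into $\D'((0,T)\times\R)$.
\end{theorem}

\paragraph{Previous work.}
The range of $s$ is sharp, since Killip and Vi\c{s}an \cite{KV} proved well-posedness in $H^{-1}(\R)$. Molinet's proof starts from oscillating mKdV data that tend weakly to zero while their Miura transforms do not. He then passes to the limit in the corresponding solutions. This takes Kato's local smoothing estimate, the Aubin--Lions and Ascoli theorems, and a localized $L^2$ identity for the limiting weak solution, justified by mollification. He later treated the torus, using short-time Bourgain spaces \cite{Mol12}.

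Chapouto, Correia and Ramos \cite{CCR} recently adapted Molinet's argument to Fourier--Lebesgue spaces. Carles \cite{Car} proved norm inflation for $s<-1$ by WKB analysis, without the Miura transform. His result concerns a sequence of times tending to $0$, and does not give discontinuity into $\D'((0,T)\times\R)$. The simplest earlier proof of Theorem~\ref{main} that I know is thus the original one.

\paragraph{What is new.}
We prove Theorem~\ref{main} in full without estimating the oscillating solutions or constructing their limit. All of that analysis is replaced by the pointwise inequality \eqref{pos} below. The idea of applying the Miura transform to oscillating data is Molinet's. The pair of transforms $u^2\pm u_x$ is classical; see for example \cite{GSS}. The new point, to my knowledge, is to use the \emph{sign of their sum}. The whole proof is in Section~\ref{proofsec}. Section~\ref{extra} records some by-products, including an endpoint case of a result of \cite{CCR}.

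\paragraph{What is used.}
We use two classical facts about smooth solutions, both also used in \cite{Mol11}.
\begin{itemize}
\item[(A)] For each datum in $H^\infty$, each of \eqref{kdv} and \eqref{mkdv} has a unique solution in $C(\R;H^\infty)$ \cite{BS,Kato,KPV}. By the equation, it is smooth in $(t,x)$. We need no bound on it.
\item[(B)] If $u$ is a smooth solution of \eqref{mkdv}, then $v=u^2+u_x$ solves \eqref{kdv}. This follows from Miura's identity \cite{Miura}, which is checked by expanding both sides:
\[
v_t+v_{xxx}-6vv_x=(\partial_x+2u)(u_t+u_{xxx}-6u^2u_x).
\]
\end{itemize}
We write $\jb{\xi}=(1+\xi^2)^{1/2}$ and $\|f\|_{H^s}=\|\jb{\xi}^s\hat f\|_{L^2}$, with the unitary Fourier transform.

\section{Proof of Theorem \ref{main}}\label{proofsec}

\noindent\textbf{Step 1: an inequality.}
Let $f\in H^\infty$, and let $u$ solve \eqref{mkdv} with datum $f$. Then $-u$ also solves \eqref{mkdv}. By (A) and (B), $S(f^2\pm f')=u^2\pm u_x$. Hence
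\begin{equation}\label{pos}
S(f^2+f')+S(f^2-f')=2u^2\ge 0\qquad\text{on }\R\times\R.
\end{equation}

\medskip\noindent\textbf{Step 2: a square that becomes negative.}
Fix $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. Put
\[
a(x)=c\,(x+x^2)\chi(x),\qquad h=a^2,\qquad v=S(h),
\]
with $c>0$ chosen so that $\|h\|_{L^2}=\eps$. Near $0$ we have $h=c^2(x^2+2x^3+x^4)$. So $v(0,0)=0$ and, by \eqref{kdv},
\[
v_t(0,0)=-h'''(0)=-12c^2<0 .
\]
Thus $v(t,0)<0$ for all small $t>0$. Since $v$ is continuous, for every $T>0$ there is a test function $\varphi\in C_c^\infty((0,T)\times\R)$ with $\varphi\ge0$ and $\iint v\varphi<0$.

\medskip\noindent\textbf{Step 3: oscillating data.}
Let $f_N=\sqrt2\,a\cos Nx$ and
\[
h_N^\pm=f_N^2\pm f_N'=h+h\cos 2Nx\pm\sqrt2\,(a\cos Nx)'.
\]
For $b\in L^2$ and $\sigma<0$, dominated convergence gives
$\|be^{\pm iNx}\|_{H^\sigma}^2=\int\jb{\xi\pm N}^{2\sigma}|\hat b(\xi)|^2\,d\xi\to0$ as $N\to\infty$. Since $s+1<0$, it follows that
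\[
\|h_N^\pm-h\|_{H^s}\le\|h\cos 2Nx\|_{H^s}+\sqrt2\,\|a\cos Nx\|_{H^{s+1}}\longrightarrow0 .
\]
If $S$ were continuous at $h$, then \eqref{pos} would give
\begin{equation}\label{contra}
0\le\iint\bigl(S(h_N^+)+S(h_N^-)\bigr)\varphi\longrightarrow 2\iint v\varphi<0,
\end{equation}
a contradiction. \qed

\section{By-products}\label{extra}

Nothing in this section is needed for Theorem~\ref{main}.

\paragraph{The weak topology of $H^{-1}$.}
We have
\[
\|h_N^\pm\|_{H^{-1}}\le\|f_N^2\|_{L^2}+\|f_N\|_{L^2}\le 2\|a^2\|_{L^2}+\sqrt2\,\|a\|_{L^2}.
\]
Together with Step 3, this shows that $h_N^\pm\rightharpoonup h$ weakly in $H^{-1}$. The right-hand side tends to $0$ with $c$. So there are no $R,T>0$ for which $S$ is continuous from $\{g\in H^\infty:\|g\|_{H^{-1}}<R\}$, with the weak topology of $H^{-1}$, into $\D'((0,T)\times\R)$. This is the additional assertion in \cite[Remark 1.1]{Mol11}.

\paragraph{Other points of discontinuity.}
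Our $h$ does not depend on $s$ or $T$, and $h$ and all the $h_N^\pm$ are supported in one compact set. The proof works for any $h=a^2$ with $a\in H^\infty$ such that $a(x_0)=0$ and $a'(x_0)a''(x_0)>0$ at some point $x_0$. Indeed, then $h(x_0)=0$ and $h'''(x_0)=6a'(x_0)a''(x_0)>0$.

This includes the data used in \cite{Mol11}, which are positive multiples of $2(1-\cos x)/x^2$. For these take a multiple of $a=2\sin(x/2)/x$ and $x_0=-2\pi$, where $a'(x_0)=1/(2\pi)$ and $a''(x_0)=1/(2\pi^2)$.

\paragraph{Fourier--Lebesgue spaces.}
Let $\|f\|_{\FL^{s,p}}=\|\jb{\xi}^s\hat f\|_{L^p}$ and $s_p=-\frac12-\frac1p$. By \cite[Theorem 1.1]{CCR}, KdV has no continuous flow in $\FL^{s,p}$ for $s<s_p$ and $2\le p\le\infty$, while it is locally well-posed for $s>s_p$ and $3\le p\le\infty$. That theorem does not cover $s=s_p$. Our argument does, when $p>2$, after changing only the data in Step 3.

\begin{proposition}
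Let $2<p\le\infty$, $s\le s_p$ and $T>0$. Then $S$ is discontinuous at the function $h$ of Step 2, as a map from $C_c^\infty(\R)$ with the $\FL^{s,p}$ topology into $\D'((0,T)\times\R)$.
\end{proposition}

\begin{proof}
By the argument in \eqref{contra}, it suffices to find $f_N\in C_c^\infty(\R)$ with $f_N^2\to a^2$ and $f_N'\to0$ in $\FL^{s_p,p}$. Take
\[
f_N=\sqrt{2/N}\;a(x)\sum_{k=1}^N\cos(2^kx^2).
\]
Let $b\in C_c^\infty(\R)$ be real and let $\lambda\ge1$. Completing the square gives
\[
\bigl|\mathcal F(be^{i\lambda x^2})(\xi)\bigr|=(2\lambda)^{-1/2}\Bigl|\bigl(e^{i\partial_x^2/(4\lambda)}b\bigr)\bigl(\tfrac{\xi}{2\lambda}\bigr)\Bigr|.
\]
The family $\{e^{i\tau\partial_x^2}b:|\tau|\le1\}$ is bounded in the Schwartz space, so
\begin{equation}\label{chirp}
\bigl|\mathcal F\bigl(b\cos(\lambda x^2)\bigr)(\xi)\bigr|\le C_b\,\lambda^{-1/2}\jb{\xi/\lambda}^{-2}.
\end{equation}

First,
\[
f_N^2-a^2=\frac{a^2}{N}\Bigl(\sum_{j,k}\cos\bigl((2^j+2^k)x^2\bigr)+\sum_{j\ne k}\cos\bigl(|2^j-2^k|x^2\bigr)\Bigr),
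\]
where $1\le j,k\le N$. Each coefficient of $x^2$ here is at least $2^{\max(j,k)-1}$, and $\sum_{j,k\ge1}2^{-\max(j,k)/2}$ is finite. So \eqref{chirp} gives $\|\mathcal F(f_N^2-a^2)\|_{L^\infty}\le C/N$. Since $\jb{\xi}^{s_p}\in L^p$, we get $f_N^2\to a^2$ in $\FL^{s_p,p}$.

Second, apply \eqref{chirp} to each term of $f_N$, and sum the geometric series over $2^k<|\xi|$ and $2^k\ge|\xi|$ separately:
\[
|\hat f_N(\xi)|\le CN^{-1/2}\sum_{k=1}^N2^{-k/2}\jb{2^{-k}\xi}^{-2}\le CN^{-1/2}\jb{\xi}^{-1/2}\jb{2^{-N}\xi}^{-3/2}.
\]
Since $p>2$, it follows that
\[
\|f_N'\|_{\FL^{s_p,p}}\le CN^{-1/2}\bigl\|\jb{\xi}^{-1/p}\jb{2^{-N}\xi}^{-3/2}\bigr\|_{L^p}\le CN^{\frac1p-\frac12}\longrightarrow0. \qedhere
\]
\end{proof}

\end{document}
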